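\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{reftheorem}{Theorem}
\renewcommand{\thereftheorem}{\Alph{reftheorem}}
\newtheorem{refconjecture}[reftheorem]{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}[section]
\newcommand{\sm}{\setminus}

\begin{document}

\title{A short proof of a minimum degree condition\\
for paths whose lengths differ by one or two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiba, Ota and Yamashita proved that two vertices $x,y$ of a $2$-connected graph are joined by $k$ paths whose lengths form an arithmetic progression with difference one or two, provided that all degrees, except those of $x$, $y$ and one further vertex, are at least $k+1$. We give a short self-contained proof. In place of the maximal cores of the earlier arguments, it uses only an edge, a star or a $4$-cycle at $x$.

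\medskip
\noindent\textit{Keywords}: Admissible paths, Cycle length, Minimum degree\\
\noindent\textit{AMS Subject Classification}: 05C38
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $V(G)$, $E(G)$ and $\deg_G(v)$ for the vertex set of a graph $G$, its edge set and the degree of a vertex $v$. The graph $G+xy$ is $G$ with the edge $xy$ added if it is missing.

The subject goes back to two conjectures from 1983, in which $k$ is any positive integer.

\begin{refconjecture}[Thomassen \cite{T}]\label{conjA}
Minimum degree at least $k+1$ forces cycles of all even lengths modulo $k$.
\end{refconjecture}

\begin{refconjecture}[Thomassen \cite{T}]\label{conjB}
In a $2$-connected non-bipartite graph, minimum degree at least $k+1$ forces cycles of all lengths modulo $k$.
\end{refconjecture}

Liu and Ma \cite{LM} proved both for even $k$. Gao, Huo, Liu and Ma \cite{GHLM} then derived them for every $k$ from the next theorem. We call $k$ paths, or $k$ cycles, \textit{admissible} if their lengths are at least two and form an arithmetic progression with difference one or two.

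\begin{reftheorem}[Gao et al.\ \cite{GHLM}]\label{thm:GHLM}
Two distinct vertices $x,y$ of a $2$-connected graph are joined by $k$ admissible paths whenever all other vertices have degree at least $k+1$.
\end{reftheorem}

Chiba, Ota and Yamashita showed that one more vertex may be exempted from the degree condition. We state their result in its stronger, rooted form, which includes the case where $G$ itself is $2$-connected.

\begin{theorem}[Chiba et al.\ {\cite[Theorems 1 and 3]{COY}}]\label{thm:main}
Let $k\ge1$, and let $x,y,z$ be vertices of a graph $G$ such that $x\ne y$ and $G+xy$ is $2$-connected (possibly $z\in\{x,y\}$). Suppose that $V(G)\sm\{x,y,z\}$ is nonempty and that each of its vertices has degree at least $k+1$. Then $x$ and $y$ are joined by $k$ admissible paths in $G$.
\end{theorem}

They deduced the following statement on cycles. Its case $k=2$ is the theorem by which Bondy and Vince \cite{BV} answered a question of Erd\H{o}s.

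\begin{theorem}[Chiba et al.\ {\cite[Theorem 2]{COY}}]\label{thm:cycles}
Let $k\ge2$. If a graph has at least three vertices, and all but at most two of them have degree at least $k+1$, then it has $k$ admissible cycles.
\end{theorem}

Theorem~\ref{thm:main} is a basic tool in the recent papers \cite{BGLP,LMZ}, which quote it without proof. The only proof we know of is the original one. It selects an extremal \textit{core}, a dense subgraph of unbounded order and of one of three types, modifies it in a special situation, and analyses the blocks outside it in sixteen claims and six subcases. The proof of Theorem~\ref{thm:GHLM} in \cite{GHLM} also rests on maximal cores.

Our purpose is to give a much shorter proof of Theorem~\ref{thm:main}, and with it of Theorem~\ref{thm:GHLM}. It relies on two observations. First, a core need not be removed in one step. Deleting just one vertex from each side of a complete bipartite core, for instance, costs one unit of degree and gains one path length, and the induction deals with the rest. Second, the exceptional vertex can be spent on the third vertex of a $3$-cut. This makes a minimum counterexample so well connected that little analysis of blocks remains. Apart from Menger's theorem and elementary properties of blocks, no earlier result is used.

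The framework is not new. Induction on rooted graphs by contraction, followed by the addition of two progressions of lengths, comes from Fan \cite{F}, Liu and Ma \cite{LM} and Gao et al.\ \cite{GHLM}. From \cite{GHLM} we also take the plan of excluding triangles before turning to $4$-cycles, the normalization $\deg_G(x)\le\deg_G(y)$, and the contraction in Claim~\ref{cl:square}\,(1). The device of letting a cut-vertex or a third vertex of attachment become the exceptional vertex appears in particular cases in \cite{COY}. For cycles, small cuts are excluded in a similar spirit in \cite{BGLP}, and sparse cores are used in \cite{LMZ}.

In Section~\ref{sec:prelim} we recast Theorem~\ref{thm:main} in a form suited to induction (Theorem~\ref{thm:rooted}) and introduce the gadgets that replace cores. Section~\ref{sec:proof} proves Theorem~\ref{thm:rooted} and closes with the deduction of Theorem~\ref{thm:cycles}.

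\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible paths in rooted graphs}

For $D\subseteq V(G)$, let $N_G(D)$ be the set of vertices outside $D$ that have a neighbor in $D$. Let $x,y,z$ be vertices of $G$ with $x\neq y$, and put $R=\{x,y,z\}$. We say that $(G,x,y;z)$ is \textit{$k$-valid} if
\begin{enumerate}[label=(\texttt{R}\arabic*),itemsep=0pt]
\item\label{R1} $\deg_G(v)\ge k+1$ for every $v\in V(G)\sm R$,
\item\label{R2} $|N_G(D)|\ge2$ for every nonempty $D\subseteq V(G)\sm R$, and
\item\label{R3} some path from $x$ to $y$ has length at least three.
\end{enumerate}

\begin{theorem}\label{thm:rooted}
Let $k\ge1$. If $(G,x,y;z)$ is $k$-valid, then $x$ and $y$ are joined by $k$ admissible paths in $G$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, under the hypotheses of that theorem \ref{R1} and \ref{R2} hold, and a cycle of $G+xy$ through $xy$ settles the case $k=1$. If $k\ge2$, then a vertex outside $R$ is incident with an edge $e$ disjoint from $\{x,y\}$, and a cycle of $G+xy$ through $e$ and $xy$ gives \ref{R3}.

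\subsection{Terminology and notation}

We omit the subscript $G$ when no confusion can arise, and write $v$ for $\{v\}$. A set $D$ of vertices is \textit{connected} if the induced subgraph $G[D]$ is, and components are identified with their vertex sets. A \textit{$(u,v)$-path} is a path from $u$ to $v$; it has length zero if $u=v$. A \textit{progression} is a nonempty finite set of positive integers that forms an arithmetic progression with difference one or two.

\begin{fact}\label{fact:sum}
If $A$ and $B$ are progressions, then $A+B=\{a+b: a\in A,\ b\in B\}$ is a progression with at least $|A|+|B|-1$ terms.
\end{fact}

\begin{proof}
This is clear if one of the sets is a singleton or if the two differences agree. Otherwise, say, $A$ is an interval with at least two terms and $B$ has difference two. Then $A+B$ is an interval with $|A|+2(|B|-1)$ terms.
\end{proof}

\subsection{The concept of gadgets}

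Fix a vertex $x$ of $G$. A \textit{gadget} is a pair $(H,L)$, where $x\in H\subseteq V(G)$, $|H|\ge2$ and $L$ is a progression. A vertex $v\notin H$ is a \textit{port} if $G[H\cup v]$ has an $(x,v)$-path of every length in $L$. A vertex $v\notin H$ is \textit{light} if $|N(v)\cap H|\le|L|$, with equality only if $v$ is a port. Thus, if $H$ is replaced by one new vertex adjacent to the ports, then the degree of a light vertex drops by at most $|L|-1$.

\begin{fact}\label{fact:gadgets}
In each of the following gadgets, the vertices outside $H$ have the stated properties.
\begin{enumerate}[label=\textup{(\texttt{G}\arabic*)},series=gad,itemsep=2pt]
\item\label{G1} $H=\{x,t\}$ with $xt\in E(G)$, and $L=\{1,2\}$. The common neighbors of $x$ and $t$ are ports. All vertices are light.
\item\label{G2} $H\subseteq x\cup N(x)$ and $L=\{2\}$. The vertices with a neighbor in $H\sm x$ are ports. A vertex outside $N(x)$ with at most one neighbor in $H$ is light.
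\end{enumerate}
For the other three, assume that $x$ lies in no triangle and that $xt_1st_2x$ is a $4$-cycle.
\begin{enumerate}[resume*=gad]
\item\label{G3} $H=\{x,t_1,s,t_2\}$ and $L=\{2,3,4\}$. A vertex adjacent to $s$ and to $t_1$ or $t_2$ is a port. All vertices are light.
\item\label{G4} $H=\{x,t_1,s\}$ and $L=\{1,3\}$. The common neighbors of $x$ and $s$, among them $t_2$, are ports. A vertex is light unless it is adjacent to both $s$ and $t_1$.
\item\label{G5} $H=\{x,t_1,s,t_2\}$ and $L=\{2,4\}$. The neighbors of $t_1$ and of $t_2$ are ports. A vertex is light unless it is adjacent to $s$ and to another vertex of $H$.
\end{enumerate}
\end{fact}

\begin{proof}
The first two items are immediate. Up to the symmetry of $t_1$ and $t_2$, the required $(x,v)$-paths are $xt_1v$, $xt_1sv$, $xt_2st_1v$ in \ref{G3}; they are $xv$, $xt_1sv$ in \ref{G4}; and they are $xt_1v$, $xt_2st_1v$ in \ref{G5}. The assertions on light vertices hold because a neighbor of $x$ is adjacent to neither $t_1$ nor $t_2$.
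\end{proof}

\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:proof}

Among all counterexamples, for all $k$, choose $(G,x,y;z)$ with the fewest vertices and then the fewest edges. Put $V=V(G)$ and $R=\{x,y,z\}$. By \ref{R3}, $k\ge2$ and $|V|\ge4$. Enlarging $R$ preserves validity, so we may assume that $z\notin\{x,y\}$.

\begin{claim}\label{cl:2conn}
$G+xy$ is $2$-connected. In particular, $|N(D)|\ge2$ for every nonempty $D\subseteq V\sm\{x,y\}$.
\end{claim}

\begin{proof}
Let $B$ be the vertex set of the block of $G+xy$ containing the edge $xy$. This block contains the path in \ref{R3}. Suppose that $B\ne V$. Each component of $G-B$ has at most one neighbor, and so contains $z$ by \ref{R2}. Hence there is just one such component. Let $z'$ be its neighbor, or let $z'=x$ if it has none. The vertices of $B\sm\{x,y,z'\}$ lie outside $R$ and have all their neighbors in $B$. So $(G[B],x,y;z')$ is a smaller counterexample.
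\end{proof}

\begin{claim}\label{cl:cuts}
Let $D\subseteq V\sm\{x,y\}$ be connected, with $|D|\ge2$. Suppose that \textup{(i)} $|N(D)|=2$, or \textup{(ii)} $|N(D)|=3$ and $z\notin D$. Then $D\cup N(D)=V$, and $N(D)$ is independent.
\end{claim}

\begin{proof}
By Claim~\ref{cl:2conn} and Menger's theorem, $G$ has two disjoint paths, from $x$ to some $u\in N(D)$ and from $y$ to some $v\in N(D)$, which meet $D\cup N(D)$ only in $u$ and $v$. Let $G'$ be the subgraph formed by the edges that have an end in $D$. In case (i), let $z'=z$ if $z\in D$, and $z'=u$ otherwise. In case (ii), let $z'$ be the third vertex of $N(D)$. Then $(G',u,v;z')$ inherits \ref{R1} and \ref{R2}. If it also satisfies \ref{R3}, then $G'=G$, as claimed: otherwise $G'$ has $k$ admissible $(u,v)$-paths by minimality, and they extend to $k$ admissible $(x,y)$-paths.

Suppose that \ref{R3} fails for $G'$. As $D$ is connected, one vertex $d$ is the only neighbor of $u$ in $D$ and the only neighbor of $v$ in $D$. In case (i) this gives $N(D\sm d)=\{d\}$, contrary to Claim~\ref{cl:2conn}. So case (i) is proved. In case (ii), a component $D'$ of $G[D\sm d]$ has $N(D')=\{d,z'\}$, and $|D'|\ge2$ by \ref{R1}. Since $u\notin D'\cup N(D')$, this contradicts case (i).
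\end{proof}

\begin{claim}\label{cl:roots}
\textup{(1)} $G-R$ is connected and $R$ is independent.
\textup{(2)} $\deg(x)\ge2$, $\deg(y)\ge2$ and $|N(x)\cup N(y)|\ge3$.
\end{claim}

\begin{proof}
(1) If $G-R$ has a component with at least two vertices, apply Claim~\ref{cl:cuts} to it. Otherwise \ref{R1} shows that $k=2$ and that every vertex outside $R$ is adjacent to $x$, $y$ and $z$. Then there is an $(x,y)$-path of length two, while the path in \ref{R3} has length three or four, a contradiction.

(2) Suppose that $N(x)=\{t\}$. Then $t\ne z$ by (1), and the component of $G-\{x,t,y\}$ containing $z$ has neighborhood $\{t,y\}$. By Claim~\ref{cl:cuts} it is $\{z\}$, so $yz\in E(G)$, contrary to (1). Hence $\deg(x)\ge2$, and likewise $\deg(y)\ge2$.

Suppose that $N(x)=N(y)=\{t,u\}$. By Claim~\ref{cl:cuts}, every component of $G-\{x,y,t,u\}$ is a single vertex of degree two, which must be $z$. Thus $V=\{x,y,z,t,u\}$, and $tu\in E(G)$ by (1). Now $k\le\deg(t)-1=3$, and the paths $xty$, $xtuy$, $xtzuy$ give a contradiction.
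\end{proof}

Every remaining use of the induction hypothesis goes through the next claim.

\begin{claim}\label{cl:reduce}
Let $(H,L)$ be a gadget, let $W\subseteq V\sm H$ be connected, and let $b,z'\in W$. Suppose that some $(b,y)$-path $P$ meets $H\cup W$ only in $b$. Then the following cannot all hold.
\begin{enumerate}[label=\textup{(\texttt{W}\arabic*)},itemsep=0pt]
\item\label{W1} Every vertex of $W\sm\{b,z'\}$ is light, is different from $z$, and has all its neighbors in $H\cup W$.
\item\label{W2} For every $c\in W$, each component of $G[W\sm c]$ contains $b$, $z'$ or a port.
\item\label{W3} $G[W]$ has a path of length at least two from a port to $b$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that they all hold. Form $G'$ from $G[W]$ by adding a vertex $x'$ adjacent to the ports in $W$, and put $k'=k-|L|+1$. An $(x',b)$-path of length $m$ in $G'$ yields $(x,y)$-paths in $G$ of all the lengths $m-1+\ell+|E(P)|$ with $\ell\in L$: replace its first edge by a path through $H$, and append $P$. By Fact~\ref{fact:sum}, it is therefore enough to find $\max\{k',1\}$ admissible $(x',b)$-paths in $G'$.

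By \ref{W3}, $(G',x',b;z')$ satisfies \ref{R3}, so we may assume that $k'\ge2$. By \ref{W1}, it satisfies \ref{R1} with $k'$ in place of $k$. As $W$ is connected, a nonempty set $D\subseteq W\sm\{b,z'\}$ has a neighbor $c\in W$. If $c$ is its only neighbor in $W$, then $D$ is a union of components of $G[W\sm c]$, and so is adjacent to $x'$ by \ref{W2}. This proves \ref{R2}. Since $|H|\ge2$, the graph $G'$ has fewer vertices than $G$, and minimality gives the required paths.
\end{proof}

\begin{claim}\label{cl:triangle}
Neither $x$ nor $y$ lies in a triangle.
\end{claim}

\begin{proof}
By symmetry, suppose that $xtux$ is a triangle. Note that $t,u\notin R$. We may assume that $y$ has a neighbor outside $\{t,u\}$. For if not, then by Claim~\ref{cl:roots}\,(2), $ytuy$ is a triangle and $x$ has such a neighbor, and we interchange $x$ and $y$. Take a shortest path in $G-R$ from this neighbor to $\{t,u\}$, and let the names be such that it ends in $u$.

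Consider \ref{G1} with $H=\{x,t\}$, and let $W=V\sm H$, $b=y$ and $z'=z$. By Claims~\ref{cl:2conn} and \ref{cl:cuts}, a component of $G[W]$ avoiding $y$ would be a single vertex with neighborhood $\{x,t\}$. This is impossible by \ref{R1} and $xz\notin E(G)$, so $W$ is connected. Condition \ref{W1} is clear, and the path just chosen gives \ref{W3}, since $u$ is a port.

By Claim~\ref{cl:reduce}, some $G[W\sm c]$ has a component $D$ containing none of $y$, $z$ and the ports. Then $N(D)\subseteq\{x,t,c\}$. No vertex of $D$ is adjacent to both $x$ and $t$, so $|D|\ge2$ by \ref{R1}. Claim~\ref{cl:cuts} now gives $y,z\in\{x,t,c\}$, which is absurd.
\end{proof}

From now on we assume, by symmetry, that $\deg(x)\le\deg(y)$. A \textit{square} is a $4$-cycle $Q=xt_1st_2x$ of $G-y$; we identify it with its vertex set. Note that $t_1,t_2\notin R$.

\begin{claim}\label{cl:square}
\textup{(1)} There is a square. \textup{(2)} $k\ge3$. \textup{(3)} $|N(D)|\ge4$ for every nonempty proper subset $D$ of $V\sm R$.
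\end{claim}

\begin{proof}
(1) Suppose not. Then every vertex of $G_0=G-(\{x,y\}\cup N(x))$ has at most one neighbor in $N(x)$. If $y$ has a neighbor in $G_0$, let $D$ be a component of $G_0$ adjacent to $y$, and let $b=y$. Otherwise $N(y)=N(x)$, because $\deg(x)\le\deg(y)$. In that case let $D$ be the component of $G_0$ containing $z$, let $b\in N(D)$, and let $P$ be the edge $by$.

Consider \ref{G2} with $H=(x\cup N(x))\sm b$ and $W=D\cup b$. Let $z'=z$ if $z\in D$, and $z'=b$ otherwise. Then \ref{W1} holds. By Claim~\ref{cl:2conn}, each component of $G[W\sm c]$ avoiding $b$ has a neighbor in $H\sm x$, and so contains a port. Thus \ref{W2} holds and $D$ contains a port. Consequently \ref{W3} fails. As $D$ is connected, one vertex $d$ is both the only port in $D$ and the only neighbor of $b$ in $D$. Then $N(D\sm d)\subseteq\{d\}$, so $D=\{d\}$ by Claim~\ref{cl:2conn}. Hence $\deg(d)=2$ and $d=z$. Since $yz\notin E(G)$, both neighbors of $d$ lie in $N(x)$, a contradiction.

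(2) Take a square. The component of $G-\{x,s\}$ containing $t_1$ has at least two vertices by \ref{R1}, so it contains $y$ by Claim~\ref{cl:cuts}. Take a shortest path from $\{t_1,t_2\}$ to $y$ in this component, starting at $t_1$, say. Preceding it by $xt_1$ and by $xt_2st_1$ gives two admissible $(x,y)$-paths. Hence $k\ge3$.

(3) If $|N(D)|\le3$, then a component $D'$ of $G[D]$ has at least two vertices, by (2) and \ref{R1}. Claim~\ref{cl:cuts} gives $N(D')=R$ and $D'=V\sm R$, a contradiction.
\end{proof}

For a square $Q$, let $C_Q$ be the component of $G-Q$ containing $y$.

\begin{claim}\label{cl:chain}
Let $Q$ be any square and let $C=C_Q$.
\textup{(1)} For every $b\in C$, each component of $G[C\sm b]$ contains $y$ or $z$.
\textup{(2)} $C\sm y$ is connected and contains $z$.
\end{claim}

\begin{proof}
(1) Suppose not. Choose $b\in C$ and a component $D$ of $G[C\sm b]$ avoiding $y$ and $z$, with $|D|$ as small as possible. Then $G[D\cup b]$ has no cut-vertex, $N(D)\subseteq Q\cup b$, and $G[C\sm D]$ has a $(b,y)$-path $P$.

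Suppose first that some $v\in D$ is adjacent to $s$ and to $t_1$ or $t_2$. Consider \ref{G3} with $W=D\cup b$ and $z'=b$. As $v$ is a port, \ref{W1} and \ref{W2} hold. So \ref{W3} fails, which means that $D=\{v\}$. But then $k\le\deg(v)-1\le3$, and the $(x,v)$-paths of lengths $2,3,4$ in $G[Q\cup v]$, followed by $vb$ and $P$, give a contradiction.

So $D$ has no such vertex. By Claim~\ref{cl:square}\,(3), $N(D)\not\subseteq\{x,s,b\}$, say $t_2\in N(D)$. Consider \ref{G4} with $W=D\cup\{b,t_2\}$ and $z'=t_2$. All vertices of $D$ are light, so \ref{W1} holds. Since $G[D\cup b]$ has no cut-vertex and $t_2$ is adjacent to $D$, \ref{W2} holds. A path from the port $t_2$ through $D$ to $b$ gives \ref{W3}. This contradicts Claim~\ref{cl:reduce}.

(2) If $C=\{y\}$, then $N(y)=\{t_1,t_2\}$ by Claims~\ref{cl:roots} and \ref{cl:triangle}. Then $\deg(x)\le\deg(y)$ gives $N(x)=N(y)$, contrary to Claim~\ref{cl:roots}\,(2). So $C\sm y\ne\emptyset$, and (1) with $b=y$ completes the proof.
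\end{proof}

Now fix a square $Q=xt_1st_2x$ for which $C=C_Q$ is as small as possible. In all remaining applications of Claim~\ref{cl:reduce} we take $b=y$ and $z'=z$. By Claim~\ref{cl:chain}\,(1), condition \ref{W2} holds for $W=C$, whatever the gadget.

\begin{claim}\label{cl:last}
Let $v\in C\sm y$ be adjacent to $t_i$, where $i\in\{1,2\}$.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item If $G[C]$ has no $(v,y)$-path of length at least two, then $N(y)$ is $\{v,s\}$ or $\{v,t_{3-i}\}$.
\item If $v$ is adjacent to $s$, then $N(y)=\{v,t_{3-i}\}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) As $C\sm y$ is connected, $v$ is the only neighbor of $y$ in $C$. By Claim~\ref{cl:triangle}, $y$ is not adjacent to $t_i$, nor to both $s$ and $t_{3-i}$. The assertion follows from $\deg(y)\ge2$ and $xy\notin E(G)$.

(2) For \ref{G3} with $W=C$, conditions \ref{W1} and \ref{W2} hold and $v$ is a port. So \ref{W3} fails and (1) applies. Claim~\ref{cl:triangle} rules out $N(y)=\{v,s\}$.
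\end{proof}

\noindent\textbf{Case 1.} $V=Q\cup C$.

By Claim~\ref{cl:last}\,(2), there is at most one $i$ for which $s$ and $t_i$ have a common neighbor in $C\sm y$. So we may assume that $s$ and $t_1$ have none. Consider \ref{G4} with $W=C\cup t_2$. The port $t_2$ has degree at least four and is not adjacent to $t_1$, so it has a neighbor in $C\sm y$. Hence $W$ is connected and \ref{W3} holds. All vertices of $W\sm y$, including $t_2$, are light, and $H\cup W=V$, so \ref{W1} holds. Finally, \ref{W2} follows from Claim~\ref{cl:chain}\,(1), because $t_2$ is a port. This contradicts Claim~\ref{cl:reduce}.

\medskip
\noindent\textbf{Case 2.} $G-Q$ has a component $D\ne C$.

Since $y,z\in C$, Claim~\ref{cl:square}\,(3) gives $N(D)=Q$. Hence $\deg(y)\ge\deg(x)\ge3$. By Claim~\ref{cl:last}\,(2), no vertex of $C\sm y$ is adjacent to $s$ and to $t_1$ or $t_2$.

Suppose that some $t_3\in C$ is adjacent to $s$ and $x$. Then $Q'=xt_1st_3x$ is a square. If $t_2\notin C_{Q'}$, then $C_{Q'}\subseteq C\sm t_3$, contrary to the choice of $Q$. So $t_2\in C_{Q'}$. But then $D$ is a component of $G[C_{Q'}\sm t_2]$ avoiding $y$ and $z$, contrary to Claim~\ref{cl:chain}\,(1).

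Thus all vertices of $C\sm y$ are light for \ref{G5}, and \ref{W1} and \ref{W2} hold with $W=C$. The set $V\sm(C\cup\{x,s\})$ is a nonempty subset of $V\sm R$, and a proper one because $s\notin R$. By Claim~\ref{cl:square}\,(3), it has a neighbor $v\notin\{x,s,y\}$. Then $v$ lies in $C\sm y$ and is adjacent to $t_1$ or $t_2$, so it is a port. As $\deg(y)\ge3$, Claim~\ref{cl:last}\,(1) gives \ref{W3}. This contradicts Claim~\ref{cl:reduce}, and Theorem~\ref{thm:rooted} is proved.\qed

\bigskip
It remains to pass from paths to cycles.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $G$ be a counterexample with the fewest vertices, and call a vertex \textit{low} if its degree is at most $k$. Some vertex is not low, so $|V(G)|\ge4$.

Suppose that $G$ is not $2$-connected. Then, for some vertex $c$, the set $V(G)\sm c$ splits into nonempty sets $A_1,A_2$ with no edge between them. If $A_i$ contains at most one low vertex, then $|A_i|=1$, since otherwise $G[A_i\cup c]$ is a smaller counterexample. This applies to one of the two sets, say $A_1$, whose single vertex is then low. So it applies to $A_2$ as well, and $|V(G)|=3$, a contradiction.

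Hence $G$ is $2$-connected. Choose vertices $x$ and $z$ such that no other vertex is low, and let $y$ be a neighbor of $x$. Theorem~\ref{thm:main} gives $k$ admissible $(x,y)$-paths, and the edge $xy$ closes them into $k$ admissible cycles.
\end{proof}

\end{document}
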